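\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rO}{\mathrm{O}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{thmlocal}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
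\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the selection of pulled fronts}\\[0.12in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Avery and Scheel that, in scalar parabolic equations of any order, a marginally stable pulled front attracts an open set of steep initial data, with the logarithmic delay $-\frac{3}{2\eta_*}\log t$. The linear theory is reduced to two facts, obtained from one compactness argument: the linearization generates a bounded analytic semigroup in a weighted supremum norm, and it can be inverted on localized functions. The approximate solution is the front multiplied by a Gaussian, and one contraction completes the proof. We also point out that the weighted error estimate in the original statement fails beyond the diffusive scale, and we prove it in corrected form.
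\end{abstract}

\section{Introduction}

When a stable state invades an unstable one, there is usually a continuum of traveling fronts, yet steep initial data single out one speed. The marginal stability conjecture \cite{DeeLanger,vanSaarloos} predicts that the observed front is the one on the edge of spectral stability. The front is called \emph{pulled} when this marginal spectrum comes from its leading edge.

\medskip\noindent\textbf{A brief history.}
For the Fisher--KPP equation, selection goes back to \cite{KPP} and the logarithmic delay to Bramson \cite{Bramson}; proofs by the comparison principle are given in \cite{HNRR,NRR}. Ebert and van Saarloos \cite{EvS} argued by formal asymptotics that the delay is universal. Avery and Scheel \cite{AS} proved selection and the delay for equations of arbitrary order, from assumptions on the existence and the spectrum of the front alone. Avery \cite{Avery} extended their proof to systems. These are the only proofs in this generality that we know of; see \cite{AHS,ACR} for recent accounts of the subject.

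\medskip\noindent\textbf{The present proof.}
The proof in \cite{AS} has three substantial parts. The front is matched, on an intermediate scale, to a two-term self-similar tail. The resolvent is expanded in $\sqrt\lambda$ by a far-field/core decomposition and integrated along contours tangent to the essential spectrum, building on \cite{ASstab}. The drift caused by the delay is then controlled by a bootstrap through weighted $L^1$ and $L^\infty$ norms. Here the first part is replaced by a product formula, the second by an a priori bound for $\Re\lambda\ge0$, and the third by a commutator identity. No result of \cite{AS,ASstab,Avery} is used.

\subsection{Setup and main result}

The setting and the hypotheses are those of \cite{AS}. Consider
\begin{equation}\label{e:eqn}
u_t=\cP(\partial_x)u+f(u),\qquad x\in\R,\quad t>0,\qquad \cP(\nu)=\sum_{k=1}^{2m}p_k\nu^k,
\end{equation}
with real coefficients, $(-1)^mp_{2m}<0$, and $f$ smooth with $f(0)=f(1)=0$ and $f'(0)>0>f'(1)$.

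\begin{hyp}[Linear spreading speed]\label{h:1}
There are $c_*\in\R$ and $\eta_*,\alpha>0$ such that the polynomial
$\cS_+(\nu)=\cP(\nu-\eta_*)+c_*(\nu-\eta_*)+f'(0)$ satisfies
\[
\cS_+(\nu)=\alpha\nu^2+\rO(\nu^3)\ \text{ as }\nu\to0,\qquad \Re\cS_+(ik)<0\ \text{ for }k\in\R\setminus\{0\}.
\]
\end{hyp}

This restates the three conditions of \cite[Hypothesis 1]{AS}, whose dispersion relation is given by $d^+_{c_*}(\lambda,\nu-\eta_*)=\cS_+(\nu)-\lambda$.

\begin{hyp}[Stability in the wake]\label{h:2}
The polynomial $\cS_-(\nu)=\cP(\nu)+c_*\nu+f'(1)$ satisfies $\Re\cS_-(ik)<0$ for all $k\in\R$.
\end{hyp}

\begin{hyp}[Existence of a critical front]\label{h:3}
Equation \eqref{e:eqn} has a solution $q_*(x-c_*t)$ with $q_*(-\infty)=1$ and, for some $a\in\R$, $b\ne0$ and $\eta_0>0$,
\[
q_*(x)=(a+bx)e^{-\eta_*x}+\rO(e^{-(\eta_*+\eta_0)x}),\qquad x\to\infty.
\]
\end{hyp}

Fix a smooth weight $\omega>0$ equal to $1$ for $x\le-1$ and to $e^{\eta_*x}$ for $x\ge1$, and set
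\[
\cA=\cP(\partial_x)+c_*\partial_x+f'(q_*),\qquad \cL=\omega\cA\omega^{-1}.
\]

\begin{hyp}[No resonance or unstable point spectrum]\label{h:4}
The operator $\cL:H^{2m}(\R)\subset L^2(\R)\to L^2(\R)$ has no eigenvalue with $\Re\lambda\ge0$, and $\cL u=0$ has no nonzero bounded solution.
\end{hyp}

\begin{defi}[{\cite[Definition 1]{AS}}]\label{d:sel}
The front $q_*$ is \emph{selected}, with weight $\rho$, if for each $\eps>0$ there is a set $\cU_\eps\subset L^\infty(\R)$ with the following properties.
\begin{itemize}
\item[(i)] For each $u_0\in\cU_\eps$ there is $h(t)=\mathrm o(t)$ such that the solution with datum $u_0$ satisfies $\|u(\cdot+c_*t+h(t),t)-q_*\|_{L^\infty}<\eps$ for all large $t$.
\item[(ii)] Some $u_0\in\cU_\eps$ vanishes for all large $x$.
\item[(iii)] $\cU_\eps$ is open with respect to the norm $\|\rho\,\cdot\|_{L^\infty}$.
\end{itemize}
\end{defi}

Write $x_+=\max\{x,0\}$ and $\rho_r(x)=(1+x_+)^r$. These weights are comparable to the smooth ones in \cite{AS}, where $2<r<2+\frac18$.

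\begin{thm}\label{t:main}
Assume Hypotheses \ref{h:1}--\ref{h:4} and let $r>2$. Then $q_*$ is selected with weight $\rho_r\omega$. Moreover, for each $\eps>0$ one can choose $\cU_\eps$, $x_\infty\in\R$ and $\kappa>0$ so that, with
\[
\sigma(t)=c_*t-\frac{3}{2\eta_*}\log t+x_\infty,
\]
the solution with datum $u_0\in\cU_\eps$ is global and satisfies, for every fixed $\beta>1$ and all large $t$,
\begin{align}
\sup_{x\in\R}\ \rho_{-1}(x)\omega(x)\,\big|u(x+\sigma(t),t)-q_*(x)e^{-x_+^2/(4\alpha t)}\big|&<\eps,\label{e:main1}\\
\sup_{x\le\kappa\sqrt t}\ \rho_{-1}(x)\omega(x)\,\big|u(x+\sigma(t),t)-q_*(x)\big|&<\eps,\label{e:main2}\\
\sup_{x\in\R}\ \rho_{-\beta}(x)\omega(x)\,\big|u(x+\sigma(t),t)-q_*(x)\big|&<\eps.\label{e:main3}
\end{align}
\end{thm}

\begin{remark}[A correction to the original statement]\label{r:corr}
The refined estimate in \cite[Theorem 1]{AS} (we refer to the arXiv version) is stated as \eqref{e:main3} with $\beta=1$. In that form it is false for $\eps\le|b|$, and this is the only respect in which Theorem \ref{t:main} asserts less. Indeed, take the datum $u_0$ required by (ii). Then $\omega u_0$ is bounded. Since $u$ solves a linear equation with the bounded potential $f(u)/u$, the function $\omega u(\cdot,t)$ is bounded for each $t$, by \eqref{e:kernel} below and iteration of Duhamel's formula. Hence, whatever the shift $\sigma(t)$,
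\[
\lim_{x\to\infty}\rho_{-1}(x)\omega(x)\,|u(x+\sigma(t),t)-q_*(x)|=\lim_{x\to\infty}\rho_{-1}(x)\omega(x)\,|q_*(x)|=|b|.
\]
What the argument of \cite{AS} yields in this norm is closeness to a profile with a Gaussian tail \cite[Corollary 6.2]{AS}, which for large times is \eqref{e:main1}. The passage from there to $q_*$ invokes \cite[Lemma 2.8]{AS}, an estimate without the weight $\omega$. Thus \eqref{e:main1} retains the norm of the original claim, while \eqref{e:main2} and \eqref{e:main3} retain its profile.
\end{remark}

\subsection{Overview and preliminaries}

\noindent\textbf{Sketch of the proof.}
We keep from \cite{AS} the logarithmically shifted frame and the idea of writing the solution as $\psi+t^{3/2}z$, where $\psi$ is a front with a Gaussian tail \cite{EvS,HNRR,NRR} and time starts at a large value $T$. One must then show that $z$ decays like $t^{-3/2}$. This is the linear rate found in \cite{Gallay,FayeHolzer,ASstab}, and it is known to reflect the absence of a resonance \cite{SandstedeScheel}.

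We obtain this rate as follows. Let $\cD=\partial_x+\eta_*$. In the norm $\|\omega\,\cdot\|_{L^\infty}$, the semigroup $e^{\cA t}$ turns out to be bounded and analytic, and $\cD$ acts like a square root of $\cA$. So $\cD\cA e^{\cA t}$ has norm $\rO(t^{-3/2})$. A localized $g$ can be written as $\cA G$ with $\omega G$ bounded, and therefore $\cD e^{\cA t}g=\cD\cA e^{\cA t}G=\rO(t^{-3/2})$. The drift caused by the delay is a multiple of $t^{-1}\cD z$. We do not show that it is localized. We only need it to lie in the range of $\cA$, and it does because the commutator of $\cD$ and $\cA$ is a localized potential.

Several of these devices have precedents. Passing to $\cA^{-1}g$ resembles the use of antiderivatives for viscous shocks \cite{Goodman}. Decay through smoothing in $L^\infty$ alone is used for wave trains in \cite{deRijk}, and weighted and unweighted norms are combined for fronts in \cite{GLS}. The compactness step in Section \ref{s:res} is modeled on proofs of the limiting absorption principle \cite{Agmon}.

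\medskip\noindent\textbf{Outline.}
Section \ref{s:app} constructs $\psi$. Sections \ref{s:res} and \ref{s:lin} contain the linear theory, Section \ref{s:stab} the contraction, and Section \ref{s:proof} the proof of Theorem \ref{t:main}.

\medskip\noindent\textbf{Function spaces.}
We write $A\lesssim B$ for $A\le CB$, where $C$ is independent of $x$, $t$, $T$, $\lambda$ and the functions being estimated. With $\langle x\rangle=(1+x^2)^{1/2}$, set
\[
\|g\|=\|\omega g\|_{L^\infty},\qquad \|g\|_Y=\|g\|+\|\langle x\rangle e^{\eta_*x}g\|_{L^1}.
\]
Let $X$ and $Y$ be the spaces of continuous functions for which these norms are finite, and let $X^k=\omega^{-1}C_b^k(\R)$. Note that $\omega$ is comparable to $1+e^{\eta_*x}$, and that
\begin{equation}\label{e:Y}
\|g\|_Y\lesssim\|\rho_r\omega g\|_{L^\infty}\quad(r>2),\qquad\text{in particular}\qquad \|\rho_4\omega^{-2}\|_Y<\infty.
\end{equation}
For $\zeta\in X$, the unique bounded solution of $\cD z=\zeta$ is
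\begin{equation}\label{e:Dinv}
(\cD^{-1}\zeta)(x)=\int_{-\infty}^xe^{-\eta_*(x-y)}\zeta(y)\,dy,\qquad\text{and}\qquad |\cD^{-1}\zeta|\lesssim\rho_1\omega^{-1}\|\zeta\|.
\end{equation}

\noindent\textbf{Standard facts.}
We use three classical results.
\begin{itemize}
\item[(S1)] If $M(x)$ is a continuous matrix function with hyperbolic limits at $\pm\infty$, then $\partial_x-M:C_b^1\to C_b$ is Fredholm and the elements of its kernel decay exponentially \cite{Coppel,Palmer}.
\item[(S2)] If $A$ is a closed operator, not necessarily densely defined, and $\|(A-\lambda)^{-1}\|\le C/|\lambda|$ for all $\lambda\ne0$ with $\Re\lambda\ge0$, then $A$ is sectorial with vertex $0$ and generates an analytic semigroup with $\|A^ke^{At}\|\le C_kt^{-k}$ for all $t>0$ and $k\ge0$ \cite[Section 2.1]{Lunardi}.
\item[(S3)] The semigroup $e^{\cP(\partial_x)\tau}$ is convolution with a smooth kernel $K_\tau$, and for each $\gamma>0$
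\begin{equation}\label{e:kernel}
\sup_{0<\tau\le1}\int_\R e^{\gamma|x|}|K_\tau(x)|\,dx<\infty;
\end{equation}
see \cite[Chapter 9]{Friedman}. By Duhamel's formula, bounded weak solutions of \eqref{e:eqn} are then determined by their initial data, and are smooth for $t>0$.
\end{itemize}

\section{Construction of the approximate solution}\label{s:app}

For $T\ge1$ define $U$ by
\begin{equation}\label{e:frame}
U(x,t+T)=u\Big(x+c_*t-\frac{3}{2\eta_*}\log\frac{t+T}{T},\,t\Big).
\end{equation}
Then \eqref{e:eqn} with datum $u_0$ becomes
\begin{equation}\label{e:U}
\cT U=f(U)\ \text{ for }t>T,\qquad U(T)=u_0,\qquad \cT=\partial_t-\cP(\partial_x)-\Big(c_*-\frac{3}{2\eta_*t}\Big)\partial_x.
\end{equation}

\subsection{The front with a Gaussian tail}

We need bounds on derivatives of the front. Put $\tilde f(u)=f(u)-f'(0)u$ and $\tilde q=e^{\eta_*x}q_*-a-bx$. Since $\cS_+(\partial_x)$ annihilates $a+bx$, the equation for the front reads
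\begin{equation}\label{e:qt}
\cS_+(\partial_x)\tilde q=-e^{\eta_*x}\tilde f(q_*).
\end{equation}
Fix $0<2\eta_1<\min\{\eta_0,\eta_*\}$. Both $\tilde q$ and the right side of \eqref{e:qt} are $\rO(e^{-2\eta_1x})$ for $x\ge1$. By interpolation on unit intervals, so are the derivatives of $\tilde q$ up to order $2m$. In the same way $q_*\in C_b^{2m}$. In particular,
\begin{equation}\label{e:q}
|q_*|+|q_*'|\lesssim\rho_1\omega^{-1}.
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi(x)=0$ for $x\le0$ and $\chi(x)=1$ for $x\ge1$. Define
\[
\psi(x,t)=q_*(x)\Gamma(x,t),\qquad \Gamma(x,t)=e^{-\chi(x)x^2/(4\alpha t)},\qquad R=\cT\psi-f(\psi).
\]

\begin{prop}\label{p:app}
For $t\ge1$ we have $|\psi-q_*|\lesssim t^{-1}\rho_3\omega^{-1}$ and $t\|R(t)\|+\|R(t)\|_Y\lesssim1$.
\end{prop}

\begin{proof}
The first bound follows from \eqref{e:q} and $0\le1-\Gamma\le x_+^2/(4\alpha t)$. For $x\le1$, the function $\Gamma-1$ and its derivatives are $\rO(t^{-1})$, and $\cT q_*-f(q_*)=\frac{3}{2\eta_*t}q_*'$. So $|R|\lesssim t^{-1}$ there.

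For $x\ge1$, set
\[
\cM=e^{\eta_*x}(\cT-f'(0))e^{-\eta_*x}=\Big(\partial_t-\alpha\partial_x^2-\frac3{2t}\Big)-\big(\cS_+(\partial_x)-\alpha\partial_x^2\big)+\frac{3}{2\eta_*t}\partial_x,
\]
so that
\begin{equation}\label{e:Rsplit}
e^{\eta_*x}R=\cM[(a+bx)\Gamma]+\cM[\tilde q(\Gamma-1)]+\big[\cM\tilde q-e^{\eta_*x}\tilde f(q_*)\big]+e^{\eta_*x}\big[\tilde f(q_*)-\tilde f(\psi)\big].
\end{equation}
Let $\Gamma_1=e^{-x^2/(8\alpha t)}$. By scaling,
\[
|\partial_t\Gamma|\lesssim t^{-1}\Gamma_1,\qquad|\partial_x^j\Gamma|\lesssim t^{-j/2}\Gamma_1,\qquad|\partial_x^j(x\Gamma)|\lesssim t^{(1-j)/2}\Gamma_1.
\]
The operator $\partial_t-\alpha\partial_x^2-\frac3{2t}$ annihilates $x\Gamma$, because $t^{-3/2}x\Gamma$ solves the heat equation. The operator $\cS_+(\partial_x)-\alpha\partial_x^2$ contains only derivatives of order at least three. Hence the first term of \eqref{e:Rsplit} is $\rO(t^{-1}\Gamma_1)$.

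The other three terms are $\rO(t^{-1}e^{-\eta_1x})$. For the second, $\Gamma-1$ and its derivatives are $\rO(x^2/t)$. The third equals $\frac{3}{2\eta_*t}(\tilde q'-\eta_*\tilde q)$ by \eqref{e:qt}. For the fourth, $|\tilde f(q_*)-\tilde f(\psi)|\lesssim|q_*||q_*-\psi|$. Thus $e^{\eta_*x}|R|\lesssim t^{-1}(\Gamma_1+e^{-\eta_1x})$ for $x\ge1$, and the claim follows from $\int_0^\infty x\Gamma_1\,dx=4\alpha t$.
\end{proof}

\subsection{The equation for the perturbation}

Let $w_0=u_0-\psi(T)$ and suppose $\|w_0\|_Y<\infty$. We convert this initial error into a source term. Let $\tilde v$ solve $\cT\tilde v=0$, $\tilde v(T)=w_0$. For $T<t\le T+1$, it is a translate of $K_{t-T}*w_0$ by a bounded amount, so $\|\tilde v(t)\|_Y\lesssim\|w_0\|_Y$ by \eqref{e:kernel}. Therefore $v=(1-\chi(t-T))\tilde v$ satisfies
\begin{equation}\label{e:v}
v(T)=w_0,\qquad \|v(t)\|_Y+\|\cT v(t)\|_Y\lesssim\|w_0\|_Y\quad\text{for all }t>T.
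\end{equation}
Substituting $U=\psi+v+t^{3/2}z$ in \eqref{e:U}, we find
\begin{equation}\label{e:z}
z_t=\cA z-\frac{3}{2\eta_*t}\cD z-t^{-3/2}R+t^{-3/2}N(t,t^{3/2}z),\qquad z(T)=0,
\end{equation}
where
\[
N(t,w)=f(\psi+v+w)-f(\psi)-f'(q_*)w-\cT v.
\]

\section{Resolvent estimates}\label{s:res}

We regard $\cA$ as an operator on $X$ with domain $X^{2m}$. The goal of this section is the following.

\begin{prop}\label{p:res}\leavevmode
\begin{itemize}
\item[(i)] If $\Re\lambda\ge0$ and $\lambda\ne0$, then $\cA-\lambda:X^{2m}\to X$ is invertible and
\begin{equation}\label{e:res}
|\lambda|\,\|z\|+|\lambda|^{1/2}\|\cD z\|\lesssim\|(\cA-\lambda)z\|\qquad\text{for all }z\in X^{2m}.
\end{equation}
\item[(ii)] The operator $\cA$ is injective, its range contains $Y$, and $\|\cA^{-1}g\|\lesssim\|g\|_Y$.
\end{itemize}
\end{prop}

We invert constant coefficient operators one linear factor at a time. If $\Re\nu\ne0$, the inverse of $\partial_x-\nu$ on $C_b$ is convolution with $\pm e^{\nu x}$, restricted to the half-line on which this function decays. Its norm is at most $|\Re\nu|^{-1}$. If $|\Re\nu|$ stays away from zero, it is also uniformly bounded on $L^1(\langle x\rangle dx)$.

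\subsection{Estimates on the asymptotic resolvent}

\begin{lemma}\label{l:asy}
Let $\lambda\neq0$ be small with $\Re\lambda\ge0$. Suppose that $\phi\in C_b^{2m}$ solves $(\cS_+(\partial_x)-\lambda)\phi=h_1+h_2$ with $h_1,h_2\in C_b$, and put
\[
m_1=|\lambda|^{-1/2}\|h_1\|_{L^\infty},\qquad m_2=\|\langle x\rangle h_2\|_{L^1}.
\]
Then, for $x\ge0$,
\[
|\phi(x)|\lesssim|\phi(0)|+\min\{x,|\lambda|^{-1/2}\}\,m_1+m_2,\qquad|\phi'(x)|\lesssim|\phi(0)|+m_1+m_2.
\]
\end{lemma}

\begin{proof}
By Hypothesis \ref{h:1}, the polynomial $\cS_+-\lambda$ has two roots $\nu_\pm=\pm\sqrt{\lambda/\alpha}+\rO(\lambda)$, and its other roots stay away from the imaginary axis. As $|\arg\sqrt\lambda|\le\pi/4$, the numbers $\pm\Re\nu_\pm$ and $|\nu_\pm|$ are all comparable to $|\lambda|^{1/2}$. Inverting the factors that belong to the other roots gives
\[
(\partial_x-\nu_+)(\partial_x-\nu_-)\phi=\tilde h_1+\tilde h_2,\qquad\|\tilde h_1\|_{L^\infty}\lesssim|\lambda|^{1/2}m_1,\quad\|\langle x\rangle\tilde h_2\|_{L^1}\lesssim m_2.
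\]
Hence $\phi'-\nu_-\phi=j_1+j_2$ with $j_i(x)=-\int_x^\infty e^{\nu_+(x-y)}\tilde h_i(y)\,dy$. We have $\|j_1\|_{L^\infty}\lesssim m_1$. Also $|j_2(x)|\le\int_x^\infty|\tilde h_2|$, so $\|j_2\|_{L^\infty}+\|j_2\|_{L^1(0,\infty)}\lesssim m_2$. The bound on $\phi$ now follows from
\[
\phi(x)=e^{\nu_-x}\phi(0)+\int_0^xe^{\nu_-(x-y)}(j_1+j_2)(y)\,dy,
\]
and the bound on $\phi'$ from $\phi'=\nu_-\phi+j_1+j_2$.
\end{proof}

\subsection{Estimates on the full resolvent}

\begin{proof}[Proof of Proposition \ref{p:res}]
Throughout, $\Re\lambda\ge0$ and $\lambda\neq0$.

\emph{Step 1: away from the origin.} The roots of $p_{2m}\nu^{2m}=\lambda$ have $|\Re\nu|$ and $|\nu|$ comparable to $|\lambda|^{1/2m}$. So $\partial_x^j(p_{2m}\partial_x^{2m}-\lambda)^{-1}$ has norm $\rO(|\lambda|^{j/2m-1})$ on $C_b$ for $0\le j\le2m$. For large $|\lambda|$, a Neumann series gives the same bounds for $\cL-\lambda$, and these imply (i) there.

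For any $\lambda$, the limiting symbols $\cS_\pm-\lambda$ of $\cL-\lambda$ have no imaginary roots, by Hypotheses \ref{h:1} and \ref{h:2}. By (S1), $\cL-\lambda:C_b^{2m}\to C_b$ is Fredholm and its kernel lies in $H^{2m}$. The kernel is trivial by Hypothesis \ref{h:4}. The index is zero, since it is zero for large $|\lambda|$ and the set of $\lambda$ under consideration is connected. This proves invertibility. By continuity of the resolvent, \eqref{e:res} holds outside any fixed neighborhood of $0$.

\emph{Step 2: an estimate with a compact error.} Let $\lambda$ be small, $z\in X^{2m}$, and $(\cA-\lambda)z=g_1+g_2$ with $g_1\in X$, $g_2\in Y$. Put $V_+=f'(q_*)-f'(0)$, $V_-=f'(q_*)-f'(1)$, and
\[
M=|\lambda|^{-1/2}\|g_1\|+\|g_2\|_Y,\qquad [z]=\|V_-z\|_{L^\infty}+\|\langle x\rangle e^{\eta_*x}V_+z\|_{L^1}.
\]
We write the equation in two ways, both valid on all of $\R$:
\[
(\cS_-(\partial_x)-\lambda)z=g_1+g_2-V_-z,\qquad(\cS_+(\partial_x)-\lambda)(e^{\eta_*x}z)=e^{\eta_*x}g_1+e^{\eta_*x}(g_2-V_+z).
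\]
The roots of $\cS_--\lambda$ stay away from the imaginary axis, so the first equation gives
\begin{equation}\label{e:left}
\|z\|_{C_b^{2m}}\lesssim M+[z].
\end{equation}
Apply Lemma \ref{l:asy} to the second equation, with $\phi=e^{\eta_*x}z$ and $\phi'=e^{\eta_*x}\cD z$. Using \eqref{e:left} for $\phi(0)$ and for $x\le0$, we obtain
\begin{equation}\label{e:right}
\omega(x)|z(x)|\lesssim\min\{x_+,|\lambda|^{-1/2}\}\,|\lambda|^{-1/2}\|g_1\|+M+[z],\qquad\|\cD z\|\lesssim M+[z].
\end{equation}

\emph{Step 3: removing the error.} We claim that $[z]\lesssim M$ for all sufficiently small $\lambda$. If not, there are sequences as in Step 2 with $\lambda_n\to0$, $[z_n]=1$ and $M_n\to0$. By \eqref{e:left}, a subsequence of $z_n$ converges in $C^{2m-1}_{\rm loc}$ to a solution $z$ of $\cA z=0$. By \eqref{e:right},
\[
\omega|z_n|\lesssim1+M_nx_+.
\]
Hence $\omega z$ is a bounded solution of $\cL u=0$, and $z=0$ by Hypothesis \ref{h:4}. Thus $z_n\to0$ locally uniformly, while $|z_n|\lesssim\rho_1\omega^{-1}$. Since $V_-$ is bounded and tends to $0$ at $-\infty$, it follows that $\|V_-z_n\|_{L^\infty}\to0$. Since $|V_+|\lesssim\rho_1\omega^{-1}$, the other term of $[z_n]$ tends to $0$ by dominated convergence. This contradicts $[z_n]=1$.

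\emph{Step 4: conclusion.} With $[z]\lesssim M$ and $g_2=0$, \eqref{e:right} gives \eqref{e:res} for small $\lambda$, which completes (i). With $g_1=0$, it shows that $z_\lambda=(\cA-\lambda)^{-1}g$ satisfies $\|z_\lambda\|\lesssim\|g\|_Y$ for small $\lambda>0$. Then $z_\lambda=(\cA-1)^{-1}(g+(\lambda-1)z_\lambda)$ is bounded in $X^{2m}$. Along a sequence $\lambda\downarrow0$ it converges locally to some $G\in X^{2m}$ with $\cA G=g$ and $\|G\|\lesssim\|g\|_Y$. Injectivity of $\cA$ is part of Hypothesis \ref{h:4}.
\end{proof}

\section{Linear decay estimates}\label{s:lin}

Let $E$ be the range of $\cA$. Since $\cA$ is closed and injective, $E$ is a Banach space under each of the equivalent norms
\[
\|g\|_{E,t}=t\|g\|+\|\cA^{-1}g\|,\qquad t>0.
\]
By Proposition \ref{p:res}, $Y$ embeds continuously in $E$, and (S2) applies to $\cA$.

\begin{prop}\label{p:lin}
For $g\in E$ and $\tau>0$ we have $\cD e^{\cA\tau}g\in E$, with
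\begin{align}
\|\cD e^{\cA\tau}g\|&\lesssim\min\{\tau^{-1/2}\|g\|,\ \tau^{-3/2}\|\cA^{-1}g\|\},\label{e:lin1}\\
\|\cA^{-1}\cD e^{\cA\tau}g\|&\lesssim\tau^{-1/2}\|\cA^{-1}g\|.\label{e:lin2}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{e:res} with $\lambda=1/\tau$ to $z=\cA^ke^{\cA\tau}G$, where $G\in X$. By (S2),
\begin{equation}\label{e:smooth}
\|\cD\cA^ke^{\cA\tau}G\|\lesssim\tau^{-k-1/2}\|G\|,\qquad k=0,1.
\end{equation}
The choices $k=0$, $G=g$ and $k=1$, $G=\cA^{-1}g$ give \eqref{e:lin1}.

Next let $Z=e^{\cA\tau}\cA^{-1}g$. Both $Z$ and $\cA Z$ lie in $X^{2m}$, so $Z\in X^{2m+1}$ and
\begin{equation}\label{e:comm}
\cD e^{\cA\tau}g=\cD\cA Z=\cA\cD Z+f''(q_*)q_*'Z.
\end{equation}
By \eqref{e:Dinv} and \eqref{e:q}, the last term is bounded pointwise by $C\rho_2\omega^{-2}\|\cD Z\|$. By \eqref{e:Y}, it lies in $Y$ and has norm $\lesssim\|\cD Z\|$. Hence \eqref{e:comm} lies in $E$, and $\|\cA^{-1}\cD e^{\cA\tau}g\|\lesssim\|\cD Z\|$. Now \eqref{e:smooth} with $k=0$ gives \eqref{e:lin2}.
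\end{proof}

For $T\ge1$, let $\mathcal Z$ be the Banach space of continuous $\zeta:[T,\infty)\to E$ with finite norm
\[
\Theta(\zeta)=\sup_{t\ge T}\,t^{1/2}\|\zeta(t)\|_{E,t},\qquad\text{and set}\qquad(\cK F)(t)=\int_T^t\cD e^{\cA(t-s)}F(s)\,ds.
\]

\begin{corollary}\label{c:duh}
Let $F:(T,\infty)\to E$ be continuous. If the right side of either of the following inequalities is finite, then $\cK F\in\mathcal Z$ and that inequality holds:
\begin{align}
\Theta(\cK F)&\lesssim T^{-1/2}\sup_{s>T}\,s^{3/2}\|F(s)\|_{E,s},\label{e:K1}\\
\Theta(\cK F)&\lesssim\sup_{s>T}\,s^{3/2}\|F(s)\|_Y.\label{e:K2}
\end{align}
\end{corollary}

\begin{proof}
By analyticity and \eqref{e:comm}, the operator $\cD e^{\cA\tau}:E\to E$ is norm continuous in $\tau>0$. Its norm is $\rO(\tau^{-1/2})$, so $\cK F$ is continuous. Writing $t=s+(t-s)$ and using the two bounds in \eqref{e:lin1} for the two summands, we obtain from Proposition \ref{p:lin} that
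\[
\|\cD e^{\cA(t-s)}g\|_{E,t}\lesssim(t-s)^{-1/2}\|g\|_{E,s}.
\]
Then \eqref{e:K1} follows from
\begin{equation}\label{e:int}
\int_T^t(t-s)^{-1/2}s^{-3/2}\,ds=\frac{2\sqrt{t-T}}{t\sqrt T}\le\frac{2}{\sqrt{tT}}.
\end{equation}
For \eqref{e:K2}, recall that $\|g\|+\|\cA^{-1}g\|\lesssim\|g\|_Y$. We bound $\|\cA^{-1}\cK F(t)\|$ by \eqref{e:lin2} and \eqref{e:int}. We bound $\|\cK F(t)\|$ by \eqref{e:lin1} and
\[
\int_T^t\min\{(t-s)^{-1/2},(t-s)^{-3/2}\}\,s^{-3/2}\,ds\lesssim t^{-3/2}.
\]
The last inequality holds because both factors are integrable, the first is $\rO(t^{-3/2})$ for $s\le t/2$, and the second is $\rO(t^{-3/2})$ for $s\ge t/2$.
\end{proof}

\section{Stability argument}\label{s:stab}

\begin{thmlocal}\label{t:stab}
There is $\Omega_0>0$ such that, if $u_0\in L^\infty(\R)$ and
\[
\Omega:=T^{-1/2}+\|u_0-\psi(T)\|_Y\le\Omega_0,
\]
then the solution of \eqref{e:U} is global, and $|U-\psi|\lesssim\Omega\,\rho_1\omega^{-1}$ for all $x\in\R$ and $t>T$.
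\end{thmlocal}

\begin{proof}
Assume $\Omega\le1$. We solve \eqref{e:z} for the unknown $\zeta=\cD z$. For real $\zeta\in\mathcal Z$ with $\Theta(\zeta)\le1$, put $w=t^{3/2}\cD^{-1}\zeta$ and
\[
F_1(\zeta)=-\frac{3}{2\eta_*t}\zeta-t^{-3/2}R,\qquad F_2(\zeta)=t^{-3/2}N(t,w),\qquad\Phi(\zeta)=\cK F_1(\zeta)+\cK F_2(\zeta).
\]
For $t>T$, the functions $F_1$ and $F_2$ are continuous with values in $E$ and $Y$, respectively.

Proposition \ref{p:app} gives $\|R(t)\|_{E,t}\lesssim1$, and \eqref{e:v} gives $\|N(t,0)\|_Y\lesssim\Omega$. By \eqref{e:K1} for $F_1$ and \eqref{e:K2} for $F_2$,
\begin{equation}\label{e:c1}
\Theta(\Phi(0))\le C_0\Omega.
\end{equation}
Now take two such functions $\zeta_1,\zeta_2$. By the definition of $\Theta$,
\[
t^{3/2}\|F_1(\zeta_1)-F_1(\zeta_2)\|_{E,t}\lesssim\Theta(\zeta_1-\zeta_2).
\]
By \eqref{e:Dinv}, $|w_i|\lesssim\Theta(\zeta_i)\rho_1\omega^{-1}$, and likewise for $w_1-w_2$. In particular all arguments of $f$ are bounded. The mean value theorem, Proposition \ref{p:app} and \eqref{e:v} give
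\begin{align*}
|N(t,w_1)-N(t,w_2)|&\lesssim\big(|\psi-q_*|+|v|+|w_1|+|w_2|\big)|w_1-w_2|\\
&\lesssim\big(\Omega+\Theta(\zeta_1)+\Theta(\zeta_2)\big)\,\Theta(\zeta_1-\zeta_2)\,\rho_4\omega^{-2}.
\end{align*}
Since $\rho_4\omega^{-2}\in Y$, Corollary \ref{c:duh} yields, after enlarging $C_0$,
\begin{equation}\label{e:c2}
\Theta(\Phi(\zeta_1)-\Phi(\zeta_2))\le C_0\big(\Omega+\Theta(\zeta_1)+\Theta(\zeta_2)\big)\,\Theta(\zeta_1-\zeta_2).
\end{equation}
The constant $C_0$ does not depend on $T$ or $u_0$. If $\Omega_0$ is small, \eqref{e:c1} and \eqref{e:c2} show that $\Phi$ is a contraction of the ball $\Theta(\zeta)\le2C_0\Omega$ into itself.

Let $\zeta$ be the fixed point and set $z(t)=\int_T^te^{\cA(t-s)}(F_1(\zeta)+F_2(\zeta))(s)\,ds\in X$. Then $\cD z=\Phi(\zeta)=\zeta$, so $z=\cD^{-1}\zeta$, and $z$ is a mild solution of \eqref{e:z}. Therefore $\psi+v+t^{3/2}z$ is a bounded weak solution of \eqref{e:U} for all $t>T$, and it equals $U$ by (S3). Finally, $|v|+|t^{3/2}z|\lesssim\Omega\rho_1\omega^{-1}$ by \eqref{e:v} and \eqref{e:Dinv}.
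\end{proof}

\section{Consequences for front propagation --- proof of Theorem \ref{t:main}}\label{s:proof}

For $T$ large, to be fixed in terms of $\eps$, set
\[
\cU_\eps=\{u_0\in L^\infty(\R):\|u_0-\psi(T)\|_Y<T^{-1/2}\},\qquad x_\infty=\frac{3}{2\eta_*}\log T.
\]
By \eqref{e:Y}, this set is open with respect to $\|\rho_r\omega\,\cdot\|_{L^\infty}$. It contains $(1-\chi(\cdot-L))\psi(T)$ for all large $L$, because $\omega\psi(T)$ has Gaussian decay at $+\infty$. This proves (ii) and (iii) of Definition \ref{d:sel}.

Let $u_0\in\cU_\eps$. By \eqref{e:frame},
\[
u(x+\sigma(t),t)=U(x+\delta(t),t+T),\qquad\delta(t)=\frac{3}{2\eta_*}\log\Big(1+\frac Tt\Big)\to0.
\]
Once $\delta(t)\le1$, Theorem \ref{t:stab} shows that this differs from $\psi(x+\delta(t),t+T)$ by $\rO(T^{-1/2}\rho_1\omega^{-1})$. As $t\to\infty$, we have $\Gamma(x+\delta(t),t+T)-e^{-x_+^2/(4\alpha t)}\to0$ uniformly in $x$. Moreover $|q_*(x+\delta(t))-q_*(x)|\lesssim\delta(t)\rho_1\omega^{-1}$ by \eqref{e:q}. Therefore
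\begin{equation}\label{e:final}
\limsup_{t\to\infty}\ \sup_{x\in\R}\ \rho_{-1}\omega\,\big|u(x+\sigma(t),t)-q_*(x)e^{-x_+^2/(4\alpha t)}\big|\le C_1T^{-1/2},
\end{equation}
with $C_1$ independent of $T$ and $u_0$. Fix $T$ so large that $C_1T^{-1/2}\le\frac\eps2\min\{1,\inf\rho_{-2}\omega\}$. Then \eqref{e:main1} holds.

To remove the Gaussian, note that \eqref{e:q} gives
\[
\rho_{-1}\omega\,|q_*|\,\big(1-e^{-x_+^2/(4\alpha t)}\big)\lesssim\min\{1,x_+^2/t\}.
\]
The right side is at most $\kappa^2$ for $x\le\kappa\sqrt t$, which proves \eqref{e:main2} for small $\kappa$. After multiplication by $\rho_{1-\beta}\le1$, it tends to zero uniformly in $x$ as $t\to\infty$. Hence
\[
\limsup_{t\to\infty}\ \sup_{x\in\R}\ \rho_{-\beta}\omega\,|u(x+\sigma(t),t)-q_*(x)|\le C_1T^{-1/2}\qquad\text{for every }\beta>1.
\]
This proves \eqref{e:main3}. For $\beta=2$ it also gives (i) of Definition \ref{d:sel}, with $h(t)=\sigma(t)-c_*t$. \qed

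\section{Discussion}

\noindent\textbf{Why no corrector is needed.}
The residual of $\psi$ is bounded in $Y$ but in general does not decay there, so \eqref{e:K2} alone would not make its effect small. In \cite{AS}, decay is gained by adding a second self-similar term to the tail. Here it comes from \eqref{e:K1}, which uses the bound $\|R\|\lesssim t^{-1}$ for recent times and the bound on $\cA^{-1}R$ for early times. The same inequality absorbs the drift.

\medskip\noindent\textbf{Scope.}
As in \cite{AS}, the result is local, and it gives closeness to the shifted front rather than convergence to a particular translate. We have not treated systems. The openness of Hypotheses \ref{h:1}--\ref{h:4} under perturbation of the equation is a separate result \cite[Theorem 2]{AS}, which we neither use nor reprove.

\end{document}
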